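\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dm}{d}
\newcommand{\OV}{\Omega_{\mathrm{V}}}
\newcommand{\OEd}{\Omega_{\mathrm{E}}}
\newcommand{\tauv}{\tau_{\mathrm{V}}}
\newcommand{\taue}{\tau_{\mathrm{E}}}

\begin{document}

\title[End compactifications via spanning trees]{End compactifications of arbitrary graphs\\ via spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kr\"on proved that the vertices and vertex-ends of any connected graph form a compact $T_0$-space, and deduced compactness for edge-ends. We obtain both theorems from a single argument in the manner of K\"onig's lemma, carried out in a spanning tree that need not represent the ends of the graph. The proof is self-contained and puts no restriction on the degrees or on the number of vertices.
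\end{abstract}

\maketitle

\section{Introduction}

An end of a graph is a point at infinity shared by a class of rays. The notion goes back to Freudenthal \cite{freudenthal} and Halin \cite{halin}. When vertices of infinite degree are present, it matters whether rays are told apart by finitely many vertices or by finitely many edges, and one obtains \emph{vertex-ends} or \emph{edge-ends} accordingly. Cartwright, Soardi and Woess \cite{csw} used Tychonoff's theorem to compactify countable graphs in the edge case. Kr\"on \cite[Theorems 1 and 2]{kroen} showed for every connected graph that the \emph{vertex-topology} is compact and $T_0$, and hence that the \emph{edge-topology} is compact. These are the theorems proved here. The metric ends of \cite{kroen} are a separate construction, which we do not treat.

The proof in \cite{kroen} consists of two inductive constructions. One gives sequential compactness: it shrinks a connected cut step by step and then threads a ray through the resulting sequence of cuts. The other gives the Lindel\"of property. Later work offers a second route. For a related space, Diestel \cite{diestel} characterised compactness by means of ultrafilters and the theorem of Diestel and K\"uhn \cite{dk} that every consistent choice of components, one for each deleted finite set of vertices, comes from an end. The construction of the ray is then contained in that theorem. Kurkofka, Melcher and Pitz \cite{kmp} analyse open covers of end spaces by combining the same theorem with normal trees.

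Our proof needs none of these tools. Given an open cover, we fix a rooted spanning tree and ask which of its branches can be covered by finitely many of the given sets. If a branch cannot, then neither can one of the branches immediately following it. These branches trace out a ray of the tree, and a neighbourhood of the end of that ray contains one of them, which is absurd.

This kind of descent is the classical one of K\"onig \cite{koenig} and of the bisection proof of the Heine--Borel theorem. Compactness for trees of arbitrary degrees is also well known, see for instance Monod and Shalom \cite{ms} or Tserunyan and Tucker-Drob \cite[Proposition 2.17]{ttd}. What we add is the observation that the general case is no harder than that of a tree. One might expect to need a spanning tree with the same ends as the graph, and such a tree does not always exist \cite{st,thomassen}. But it is enough to cover the \emph{vertices} by finitely many basic open sets, because these then cover all ends as well. The tree may therefore miss some ends and represent others many times.

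Section 2 contains the argument, Section 3 recalls the topologies, and Section 4 draws the conclusions. No result from the literature is used in the proofs.

\section{A covering property of connected graphs}

Let $X=(VX,EX)$ be a nonempty connected graph with graph metric $\dm_X$. Our notation is that of \cite{kroen}. For $e\subseteq VX$ put $e^*=VX\setminus e$, and let $\theta e$ be the set of vertices in $e^*$ that have a neighbour in $e$. If $\theta e$ is finite, $e$ is a \emph{vertex-cut}. We admit the empty set as a cut, which changes neither the ends nor the topologies. A path from $e$ to $e^*$ passes through $\theta e$, so
\begin{equation}\label{eq:basic}
\text{a connected set that meets $e$ and avoids $\theta e$ is a subset of $e$.}
\end{equation}

A \emph{ray} is a one-way infinite path $x_0,x_1,\dots$ of distinct vertices. It is \emph{geodesic} if $\dm_X(x_0,x_n)=n$ for all $n$, and it \emph{lies in} $e$ if $x_n\in e$ for all large $n$.

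\begin{lem}\label{lem:cover}
Let $z$ be a vertex and $\mathcal{E}$ a family of vertex-cuts covering $VX$. If every geodesic ray starting at $z$ lies in a member of $\mathcal{E}$, then finitely many members of $\mathcal{E}$ cover $VX$.
\end{lem}

\begin{proof}
For each vertex other than $z$, choose as its parent a neighbour closer to $z$. This defines a spanning tree with root $z$. Let $T_x$ be the connected set consisting of $x$ and all its descendants. Call $x$ \emph{bad} if $T_x$ cannot be covered by finitely many members of $\mathcal{E}$. As $T_z=VX$, we have to show that $z$ is not bad.

Every bad vertex $x$ has a bad child. Indeed, take $e\in\mathcal{E}$ with $x\in e$. The sets $T_y$, where $y$ is a child of $x$, are disjoint, so only finitely many of them meet $\theta e$, say $T_{y_1},\dots,T_{y_k}$. For every other child $y$, the connected set $\{x\}\cup T_y$ is a subset of $e$ by \eqref{eq:basic}. Hence
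\[
T_x\subseteq e\cup T_{y_1}\cup\dots\cup T_{y_k},
\]
and one of the $y_i$ must be bad.

If $z$ were bad, we would thus find bad vertices $z=x_0,x_1,\dots$, each a child of the one before. They form a geodesic ray, which lies in some $f\in\mathcal{E}$. All vertices of $T_{x_n}$ have distance at least $n$ from $z$. So for large $n$ the set $T_{x_n}$ avoids the finite set $\theta f$, while $x_n\in f$. By \eqref{eq:basic} we get $T_{x_n}\subseteq f$, although $x_n$ is bad.
\end{proof}

\section{Vertex-ends, edge-ends and their topologies}

We now recall the definitions of \cite[Section 3]{kroen}. Let $\delta e$ be the set of edges between $e$ and $e^*$. If $\delta e$ is finite, $e$ is an \emph{edge-cut}. Each vertex of $\theta e$ is incident with an edge of $\delta e$, so edge-cuts are vertex-cuts. In this section the word \emph{cut} may be read either as vertex-cut throughout or as edge-cut throughout.

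If $e$ is a cut, every ray has a tail that avoids $\theta e$. By \eqref{eq:basic}, the ray lies either in $e$ or in $e^*$. Two rays are \emph{equivalent} if there is no cut $e$ with one of them lying in $e$ and the other in $e^*$, that is, if they lie in the same cuts. The equivalence classes are the \emph{ends}, and they form a set $\Omega X$. Write $\Omega e$ for the set of ends all of whose rays lie in $e$. For a cut $e$, an end belongs to $\Omega e$ as soon as one of its rays lies in $e$. Put
\[
\widehat{e}=e\cup\Omega e.
\]
The set $VX$ is a cut. So is the intersection of two cuts $e$ and $f$, because $\theta(e\cap f)\subseteq\theta e\cup\theta f$ and $\delta(e\cap f)\subseteq\delta e\cup\delta f$. Moreover $\widehat{e}\cap\widehat{f}=\widehat{e\cap f}$. Hence the sets $\widehat{e}$, with $e$ a cut, are the base of a topology on $VX\cup\Omega X$.

Vertex-cuts give the set $\OV X$ of \emph{vertex-ends} and the \emph{vertex-topology} $\tauv X$. Edge-cuts give the set $\OEd X$ of \emph{edge-ends} and the \emph{edge-topology} $\taue X$.

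\section{Compactness of the two end topologies}

\begin{thm}[Kr\"on]\label{thm:vertex}
For every connected graph $X$, the space $(VX\cup\OV X,\tauv X)$ is compact and satisfies the $T_0$-axiom.
\end{thm}

\begin{proof}
It suffices to consider a cover $\{\widehat{e}\mid e\in\mathcal{E}\}$ by base elements. Then $\mathcal{E}$ covers $VX$, and every ray lies in a member of $\mathcal{E}$ because its end is covered. Lemma~\ref{lem:cover} gives $e_1,\dots,e_m\in\mathcal{E}$ with union $VX$. No ray lies in all of $e_1^*,\dots,e_m^*$, since these sets have empty intersection. So every ray lies in some $e_i$, and its end belongs to $\widehat{e_i}$. Thus $\widehat{e_1},\dots,\widehat{e_m}$ is a finite subcover.

For the $T_0$-axiom, let $x$ be a vertex. Then $e=VX\setminus\{x\}$ is a vertex-cut, and $\widehat{e}$ contains every point of the space except $x$. Given two distinct ends, some base element contains exactly one of them, by the definition of equivalence.
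\end{proof}

\begin{thm}[Kr\"on]\label{thm:edge}
For every connected graph $X$, the space $(VX\cup\OEd X,\taue X)$ is compact.
\end{thm}

\begin{proof}
Edge-cuts are vertex-cuts, so Lemma~\ref{lem:cover} applies to them, and the first paragraph of the preceding proof holds without change.
\end{proof}

The argument shows slightly more than these theorems state.

\begin{cor}
Fix a vertex $z$. In either topology, every subspace that contains $VX$ and the ends of all geodesic rays starting at $z$ is compact.
\end{cor}

\begin{proof}
If base elements $\widehat{e}$, $e\in\mathcal{E}$, cover the subspace, then $\mathcal{E}$ satisfies the hypotheses of Lemma~\ref{lem:cover}. As above, finitely many of them cover the whole space.
\end{proof}

We close with an example in which the tree misses all the ends.

\begin{exmp}
Take infinitely many disjoint rays and join a new vertex $z$ to all their vertices (for two rays, compare \cite[Example 3]{kroen}). The graph has infinitely many vertex-ends, whereas the spanning tree in the proof of Lemma~\ref{lem:cover} is a star and has no ray. Here a vertex-cut $e$ containing $z$ has the finite complement $e^*=\theta e$. So every neighbourhood of $z$ already contains all the ends and all but finitely many vertices.
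\end{exmp}

\end{document}
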